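\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\db}[1]{\mathbf{D}^b(\operatorname{coh}#1)}
\newcommand{\dsing}[1]{\mathbf{D}_{Sg}(#1)}
\newcommand{\perf}[1]{\mathfrak{Perf}(#1)}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MF}{\mathrm{MF}_0(X,W)}
\newcommand{\lto}{\longrightarrow}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
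\DeclareMathOperator{\LTot}{\mathbf{L}Tot}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\id}{id}

\title{A short proof of Orlov's theorem for nonaffine LG--models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orlov proved that the category of matrix factorizations of an arbitrary
Landau--Ginzburg model embeds fully faithfully into the triangulated
category of singularities of the zero fiber, and that the embedding is an
equivalence when the total space is regular. We give a short proof in the
same generality. We construct the inverse functor by resolving and then
totalizing, and we compute its kernel. The rest of the argument is formal.
\end{abstract}
\maketitle

\section*{Introduction}

Let $W$ be a function on a scheme $X$, flat over the affine line, with zero
fiber $X_0$. Taking cokernels turns matrix factorizations of $W$ into
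sheaves on $X_0$. For regular affine $X$ this gives an equivalence with the
category of singularities $\dsing{X_0}$, by work of Eisenbud, Buchweitz and
Orlov \cite{Ei,Bu,Or1}. For nonaffine $X$, Orlov \cite{Or2} defined the
category $\MF$ by dividing the homotopy category of matrix factorizations
by the totalizations of acyclic complexes. He showed that the cokernel
functor $\Sigma\colon\MF\to\dsing{X_0}$ is fully faithful even when $X$ is
singular, and is an equivalence when $X$ is regular.

His proof rests on a lemma lifting maps of sheaves to maps of
factorizations. It has three substantial steps: $\Sigma$ is well defined, it
has zero kernel, and it is full. Polishchuk and Vaintrob \cite{PV}, for smooth
stacks, and Burke and Walker \cite{BW}, for projective schemes, divide by
the locally contractible factorizations instead, which essentially builds the
second step into the definition. Efimov and Positselski \cite{EP} reprove
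the whole theorem and describe the image of $\Sigma$. They first identify a
larger category, of coherent factorizations, with a quotient of
$\dsing{X_0}$. They then return to Orlov's statement through comparison
theorems for derived categories of the second kind and a semiorthogonality
property. For regular $X$, Lehmann and Sibilla \cite{LS} treat coherent
factorizations through semiorthogonal decompositions for root stacks.

In this paper we work with a functor $\Phi$ going from sheaves to
factorizations. It comes from regarding a sheaf $N$ on $X_0$ as the
factorization $(0\rightleftarrows N)$, an idea of Lin and Pomerleano
\cite{LP} on which \cite{EP} is also based. Two observations make the proof
short. First, if we take resolutions in the ordinary derived category of the
abelian category of coherent factorizations, and totalize only afterwards,
then $\Phi$ lands in $\MF$ by the very definition of that category. No
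comparison between derived categories of the second kind is needed. Second,
the properties that are hard to check for $\Sigma$ are easy for $\Phi$: its
kernel is found from one truncation and a computation over residue fields,
and its fullness is then automatic. We never lift a morphism from $X_0$ to
matrix factorizations. The existence and exactness of $\Sigma$, and the
description of its image, are consequences of the same argument.

The other ingredients are known. Totalization as a functor on the derived
category of factorizations appears in \cite[\S4]{LS}. In the affine case a
similar inverse functor is obtained by folding modules over a Koszul algebra
\cite{Be,BRTV}. The fact that a full exact functor with zero kernel is
faithful goes back to Rickard \cite{Ri}; in \cite{Or2,PV} it is applied to
$\Sigma$. We assume no result about matrix factorizations beyond the
triangulated structure of their homotopy category.

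\section{Perfect complexes and categories of singularities}

As in \cite{Or2}, the scheme $X$ is defined over a field and satisfies
condition (ELF): it is separated and noetherian, its Krull dimension is
finite, and every coherent sheaf on it is a quotient of a vector bundle.
Vector bundles have finite rank. We fix a flat morphism
$W\colon X\to\mathbb{A}^1$, so that $W$ is a nonzerodivisor on $\cO_X$, and
we write $i\colon X_0\hookrightarrow X$ for the zero fiber. The fiber over
another rational point $w_0$ is treated by passing to $W-w_0$.

The category of singularities is the Verdier quotient
$\dsing{X_0}=\db{X_0}/\perf{X_0}$ by the perfect complexes. We shall use
three standard facts.

\begin{itemize}
\item[(A)] If every object of an abelian category is a quotient of an object
of a full additive subcategory $\cP$, then every bounded complex receives a
quasi-isomorphism from a bounded above complex with terms in $\cP$
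(dual to \cite[Lemma I.4.6]{Ha}).

\item[(B)] Let $\cN$ and $\cU$ be full triangulated subcategories of a
triangulated category $\cT$, with $\cN$ thick. If every object of $\cT$
receives a morphism from an object of $\cU$ with cone in $\cN$, then
$\cU/(\cU\cap\cN)\to\cT/\cN$ is an equivalence \cite[Lemma 1.6]{Po}.

\item[(C)] On a noetherian scheme, the bounded derived category of coherent
sheaves is a full subcategory of the derived category of all sheaves of
modules \cite[Exp.~II, \S2.2]{SGA}.
\end{itemize}

Note also that for a perfect complex $P$ on a noetherian scheme there is an
integer $c=c(P)\ge0$ such that
\begin{equation}\label{amp}
H^j(P\Lt G)=0\qquad\text{for all $|j|>c$ and all quasi-coherent sheaves $G$.}
\end{equation}
Indeed, $P$ is represented by a bounded complex of vector bundles on each
member of a finite open cover.

\begin{lemma}\label{syz}
Let $P$ be a bounded above complex of coherent sheaves of Tor-dimension
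$\le r$ on $X$. If $P$ is perfect, then $N=\Coker(P^{-n-1}\to P^{-n})$ has
Tor-dimension $\le r$ for all $n\gg0$.
\end{lemma}

\begin{proof}
For $n\ge c(P)$, brutal truncation gives an exact triangle
$\sigma^{>-n}P\to P\to N[n]$. For quasi-coherent $G$ we get exact sequences
of sheaves
\[
H^{-n-j}(P\Lt G)\lto \Tor_j(N,G)\lto H^{1-n-j}(\sigma^{>-n}P\Lt G).
\]
Let $j>r$. The left term vanishes by \eqref{amp}. The right term vanishes
because $\sigma^{>-n}P\Lt G$ has cohomology only in degrees $\ge 1-n-r$.
\end{proof}

\begin{definition}
Let $\cD\subset\db{X_0}$ be the full triangulated subcategory of objects $A$
such that $i_*A$ is perfect on $X$, and put $\cS=\cD/\perf{X_0}$.
\end{definition}

Here $\cD$ contains $\perf{X_0}$ because $i_*\cO_{X_0}$ is resolved by
$W\colon\cO_X\to\cO_X$. The quotient $\cS$ is a full subcategory of
$\dsing{X_0}$, since the apex of a roof between objects of $\cD$ again lies
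in $\cD$.

The next lemma is the usual syzygy argument. The splitting it gives for
perfect $A$ is of the kind used in \cite[Proposition 3.3]{Or2}.

\begin{lemma}\label{trunc}
For $A\in\cD$ and all $n\gg0$ there is an exact triangle
\begin{equation}\label{tri}
Q\lto A\stackrel{a}{\lto}N[n]\lto Q[1]
\end{equation}
in $\cD$, where $Q$ is a bounded complex whose terms are restrictions of
vector bundles on $X$, and $N$ is a coherent sheaf such that $i_*N$ has
Tor-dimension $\le1$. If $A$ is perfect, then $a=0$ for $n\gg0$.
\end{lemma}

\begin{proof}
Every coherent sheaf on $X_0$ is a quotient of a sheaf $i^*V$, with $V$ a
vector bundle on $X$. By (A) we can resolve $A$ by a bounded above complex
$P$ of such sheaves. For $n\gg0$ we obtain \eqref{tri} with
$Q=\sigma^{>-n}P$ and $N=\Coker(P^{-n-1}\to P^{-n})$. The sheaves
$i_*i^*V=V/WV$ have Tor-dimension $\le1$. Hence so does $i_*N$, by
Lemma~\ref{syz} applied to $i_*P$.

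If $A$ is perfect, with dual $A^\vee$, then (C) gives
$\Hom(A,N[n])=\mathbb{H}^n(X_0,A^\vee\Lt N)$. By \eqref{amp} and
Grothendieck's vanishing theorem this group is zero for
$n>c(A^\vee)+\dim X$, a bound that does not depend on $N$.
\end{proof}

\section{Matrix factorizations and derived totalization}

A \emph{coherent pair} is a $\mathbb{Z}/2$-graded coherent sheaf
$E=E_0\oplus E_1$ on $X$ with an odd endomorphism $e$ such that $e^2=W$. The
components of $e$ are written $e_1\colon E_1\to E_0$ and
$e_0\colon E_0\to E_1$. Morphisms are the even maps commuting with these
endomorphisms. Coherent pairs form an abelian category $\cA$, in which
kernels and cokernels are taken componentwise. A \emph{pair}, or matrix
factorization, is a coherent pair whose components are vector bundles. Pairs
form a full additive subcategory $\cP\subset\cA$.

A morphism $(E,e)\to(F,f)$ is null-homotopic if it equals $fh+he$ for an odd
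map $h$. The quotient $\cH$ of $\cP$ by such morphisms is triangulated in
the same way as a homotopy category of complexes. The shift reverses the
parity and the sign of $e$, and the cone of $p\colon E\to F$ is
$F\oplus E[1]$ with the endomorphism
$\left(\begin{smallmatrix}f&p\\0&-e\end{smallmatrix}\right)$.

The \emph{totalization} of a bounded complex $(E^\bullet,d)$ of pairs is the
graded sheaf $\bigoplus_m E^m[-m]$ with the endomorphism $t$ that equals
$d+(-1)^me$ on $E^m$. This construction commutes with shifts and cones. It
also preserves homotopies, since a chain homotopy $h$ satisfies
$th+ht=dh+hd$. It is therefore an exact functor $\Tot\colon\Kb(\cP)\to\cH$
on the homotopy category of bounded complexes.

A bounded complex of pairs is \emph{acyclic} if it is exact in $\cA$. Its
cycles are then pairs, because the kernel of a surjection of vector bundles
is a vector bundle. So this notion of acyclicity is the one used in
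\cite{Or2}.

\begin{definition}[\cite{Or2}]\label{mf}
The category $\MF$ is the Verdier quotient of $\cH$ by the triangulated
subcategory generated by the totalizations of bounded acyclic complexes of
pairs.
\end{definition}

A vector bundle $V$ on $X$ gives two pairs with both components equal to
$V$: the pair $T_1(V)$ with $(e_1,e_0)=(\id,W)$, and the pair $T_0(V)$ with
$(e_1,e_0)=(W,\id)$. Both are zero in $\cH$, the contracting homotopy being
the inverse of the identity component. For every coherent pair $M$, taking
the $k$-th component of a morphism gives a bijection
\begin{equation}\label{adj}
\Hom_{\cA}(T_k(V),M)\cong\Hom_X(V,M_k),\qquad k=0,1.
\end{equation}

For a pair $E$, the map $e_1$ is injective because $e_0e_1=W$, and its
cokernel is killed by $e_1e_0=W$. Thus $\Coker e_1=i_*\Cok E$ for a coherent
sheaf $\Cok E$ on $X_0$, and we have a functor $\Cok\colon\cP\to\cD$. For
example, $\Cok T_0(V)=i^*V$.

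Part a) of the following lemma is Eisenbud's construction \cite{Ei}. For
versions of part b) see \cite{Or2,LP,PV,BW}.

\begin{lemma}\label{cok}
\textup{a)} If $N$ is a coherent sheaf on $X_0$ and $i_*N$ has Tor-dimension
$\le1$, then $N\cong\Cok E$ for some pair $E$.

\textup{b)} If a pair $E$ is zero in $\MF$, then $\Cok E$ is locally free on
$X_0$.
\end{lemma}

\begin{proof}
a) Choose a surjection $E_0\to i_*N$ from a vector bundle, with kernel
$e_1\colon E_1\hookrightarrow E_0$. The sheaf $E_1$ is coherent and flat, so
it is a vector bundle. Since $WE_0\subset E_1$, multiplication by $W$
defines the required map $e_0\colon E_0\to E_1$.

b) Let $y\in X_0$. As $W(y)=0$, the fiber $F\otimes k(y)$ of any pair $F$ is
a $2$-periodic complex, and its cohomology is a cohomological functor of
$F\in\cH$. A bounded acyclic complex of pairs remains exact on fibers, so
this functor vanishes on its totalization. The functor therefore descends to
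$\MF$, and $E\otimes k(y)$ is exact.

The sequence
\[
i^*E_0\stackrel{e_0}{\lto}i^*E_1\stackrel{e_1}{\lto}i^*E_0\lto\Cok E\lto0
\]
is exact, because for local sections the equality $e_1x=Wz=e_1e_0z$ forces
$x=e_0z$. Hence $\Tor_1^{\cO_{X_0,y}}((\Cok E)_y,k(y))$ is the odd
cohomology of $E\otimes k(y)$, which is zero. So $(\Cok E)_y$ is free.
\end{proof}

We now construct the functor in the opposite direction.

\begin{proposition}\label{phi}
There are an exact functor $\Phi\colon\cD\to\MF$ and isomorphisms
$\eta_E\colon E\to\Phi(\Cok E)$ that are natural in $E\in\cP$.
\end{proposition}

\begin{proof}
Let $\cK\subset\Kb(\cA)$ be the full triangulated subcategory of complexes
$M$ whose components $M_0$ and $M_1$ are perfect complexes on $X$. It
contains $\Kb(\cP)$ and the subcategory $\cN$ of exact complexes.

By \eqref{adj}, every coherent pair is a quotient of a pair of the form
$T_0(V_0)\oplus T_1(V_1)$. By (A), every $M\in\cK$ thus receives a
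quasi-isomorphism from a bounded above complex $P$ of pairs. For $n\gg0$ it
induces a quasi-isomorphism $\tau^{\ge-n}P\to M$ from the canonical
truncation. This truncation is a bounded complex of pairs, by
Lemma~\ref{syz} applied to $P_0$ and $P_1$ with $r=0$. So (B) gives an
equivalence
\[
\Kb(\cP)/(\Kb(\cP)\cap\cN)\stackrel{\sim}{\lto}\cK/\cN.
\]
By Definition~\ref{mf}, totalization induces an exact functor from the left
side to $\MF$. We obtain an exact functor $\LTot\colon\cK/\cN\to\MF$ whose
restriction to $\Kb(\cP)$ is isomorphic to $\Tot$.

For a coherent sheaf $N$ on $X_0$, let $\iota N$ be the coherent pair with
even component $i_*N$ and odd component $0$. The functor
$\iota\colon\operatorname{coh}X_0\to\cA$ is exact. Applied termwise, it
gives an exact functor $\cD\to\cK/\cN$. Put $\Phi=\LTot\circ\,\iota$.

For a pair $E$ there is a functorial exact sequence in $\cA$,
\[
0\lto T_1(E_1)\lto E\lto\iota\Cok E\lto0,
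\]
whose first map is $\id$ on odd components and $e_1$ on even ones. Since
$T_1(E_1)$ is zero in $\cH$, the functor $\LTot$ takes the second map to an
isomorphism. This is $\eta_E$.
\end{proof}

\section{The cokernel functor and its inverse}

It remains to compute the kernel of $\Phi$ and to draw the formal
consequences.

\begin{proposition}\label{ker}
An object $A\in\cD$ satisfies $\Phi(A)\cong0$ if and only if it is perfect.
\end{proposition}

\begin{proof}
Take the triangle \eqref{tri} with $n\gg0$, and write $N\cong\Cok E$ by
Lemma~\ref{cok}~a). For every vector bundle $V$ on $X$ we have
$\Phi(i^*V)\cong T_0(V)\cong0$. Hence $\Phi(Q)\cong0$, and
\[
\Phi(a)\colon\Phi(A)\lto\Phi(N[n])\cong E[n]
\]
is an isomorphism. If $A$ is perfect, then $a=0$, so $\Phi(A)\cong0$.
Conversely, if $\Phi(A)\cong0$, then $E\cong0$ in $\MF$. Then $N$ is locally
free by Lemma~\ref{cok}~b), and \eqref{tri} shows that $A$ is perfect.
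\end{proof}

The next statement is Theorem 3.4 of \cite{Or2}, together with the existence
of $\Sigma$ and the description of its image found in \cite{EP}.

\begin{theorem}\label{main}
Suppose that $X$ satisfies \textup{(ELF)} and $W$ is flat. Then $\Cok$
descends to a unique functor $\Sigma\colon\MF\to\dsing{X_0}$. This functor
is exact and fully faithful, and it identifies $\MF$ with the subcategory
$\cS$ of objects whose direct image on $X$ is perfect.
\end{theorem}

\begin{proof}
By Proposition~\ref{ker}, $\Phi$ descends to an exact functor
$\Psi\colon\cS\to\MF$ that kills no nonzero object. Applying this to cones,
we see that $\Psi$ reflects isomorphisms. The isomorphisms $\eta_E$ show
that $\Psi$ is essentially surjective.

We show that $\Psi$ is full. By Lemmas~\ref{trunc} and \ref{cok}~a), any two
objects of $\cS$ are isomorphic to $(\Cok E)[n]$ and $(\Cok F)[n]$ for some
pairs $E,F$ and a common $n$. As $\Psi$ commutes with shifts, it suffices to
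treat $\Cok E$ and $\Cok F$. Every morphism $\Psi(\Cok E)\to\Psi(\Cok F)$ has
the form $\eta_F\,g\,\eta_E^{-1}$ with $g\colon E\to F$ in $\MF$. Write $g$
as a fraction $ps^{-1}$, where $s\colon G\to E$ and $p\colon G\to F$ are
morphisms of pairs and $s$ is invertible in $\MF$. Then
$\Psi(\Cok s)=\eta_E\,s\,\eta_G^{-1}$ is invertible. Hence $\Cok s$ is
invertible in $\cS$, and
\[
\Psi\bigl(\Cok p\circ(\Cok s)^{-1}\bigr)=\eta_F\,g\,\eta_E^{-1}.
\]

Faithfulness follows by Rickard's argument. Suppose that $\Psi(u)=0$, and
choose an exact triangle
$A\stackrel{u}{\to}B\stackrel{v}{\to}C\to A[1]$ in $\cS$. Then $\Psi(v)$ has
a left inverse, which by fullness is $\Psi(r)$ for some $r\colon C\to B$.
Since $\Psi(rv)=\id$, the morphism $rv$ is invertible. Now $rvu=0$ gives
$u=0$.

Thus $\Psi$ is an equivalence. Put $\Sigma(E)=\Cok E$, and for
$g\colon E\to F$ in $\MF$ let $\Sigma(g)$ be the unique morphism with
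$\Psi(\Sigma(g))=\eta_F\,g\,\eta_E^{-1}$. Then $\Sigma\colon\MF\to\cS$ is
quasi-inverse to the exact equivalence $\Psi$, so it is itself an exact
equivalence. By the naturality of $\eta$, we have $\Sigma(p)=\Cok p$ for
every morphism of pairs $p$. This property determines $\Sigma$, because
every morphism of $\MF$ is a fraction of morphisms of pairs. In particular,
$\Sigma$ is the functor considered in \cite{Or2}.
\end{proof}

For a regular total space we recover Theorem 3.5 of \cite{Or2}.

\begin{theorem}
If, in addition, $X$ is regular, then $\Sigma$ is an exact equivalence
between $\MF$ and $\dsing{X_0}$.
\end{theorem}

\begin{proof}
Every bounded complex of coherent sheaves on a regular noetherian scheme is
perfect. Hence $\cD=\db{X_0}$ and $\cS=\dsing{X_0}$, and
Theorem~\ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} H.~Becker, \emph{Khovanov--Rozansky homology via Cohen--Macaulay
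approximations and Soergel bimodules}, arXiv:1105.0702.

\bibitem{SGA} P.~Berthelot, A.~Grothendieck, L.~Illusie, \emph{Th\'eorie des
intersections et th\'eor\`eme de Riemann--Roch (SGA 6)}, Lecture Notes in
Math. 225, Springer, 1971.

\bibitem{BRTV} A.~Blanc, M.~Robalo, B.~To\"en, G.~Vezzosi, \emph{Motivic
realizations of singularity categories and vanishing cycles}, J. \'Ec.
polytech. Math. 5 (2018), 651--747.

\bibitem{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and
Tate-cohomology over Gorenstein rings}, manuscript, 1986.

\bibitem{BW} J.~Burke, M.~E.~Walker, \emph{Matrix factorizations over
projective schemes}, Homology Homotopy Appl. 14 (2012), no.~2, 37--61.

\bibitem{EP} A.~I.~Efimov, L.~Positselski, \emph{Coherent analogues of matrix
factorizations and relative singularity categories}, Algebra Number Theory 9
(2015), 1159--1292.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete
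intersection, with an application to group representations}, Trans. Amer.
Math. Soc. 260 (1980), 35--64.

\bibitem{Ha} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in
Math. 20, Springer, 1966.

\bibitem{LS} A.~Lehmann, N.~Sibilla, \emph{An Orlov theorem for matrix
factorizations with multiple factors}, arXiv:2605.01641.

\bibitem{LP} K.~H.~Lin, D.~Pomerleano, \emph{Global matrix factorizations},
Math. Res. Lett. 20 (2013), 91--106.

\bibitem{Or1} D.~Orlov, \emph{Triangulated categories of singularities and
D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004),
227--248.

\bibitem{Or2} D.~Orlov, \emph{Matrix factorizations for nonaffine
LG--models}, Math. Ann. 353 (2012), 95--108; arXiv:1101.4051.

\bibitem{PV} A.~Polishchuk, A.~Vaintrob, \emph{Matrix factorizations and
singularity categories for stacks}, Ann. Inst. Fourier 61 (2011),
2609--2642.

\bibitem{Po} L.~Positselski, \emph{Two kinds of derived categories, Koszul
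duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc.
212 (2011), no.~996.

\bibitem{Ri} J.~Rickard, \emph{Derived categories and stable equivalence},
J. Pure Appl. Algebra 61 (1989), 303--317.

\end{thebibliography}

\end{document}
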